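\documentclass{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\bt{\mathbf{t}}
\def\wnot{w_\mathrm{o}}
\def\CC{\mathbb{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\begin{document}

\title[A rank-one proof of the Loewner--Whitney theorem]
{A rank-one proof of the Loewner--Whitney theorem\\ for semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 22E46; Secondary 15B48, 20F55}

\keywords{Total positivity, generalized minor, oscillatory element,
semisimple Lie group}

\begin{abstract}
Fomin and Zelevinsky proved that an element of a simply connected
complex semisimple group lies in Lusztig's totally nonnegative monoid
exactly when its generalized minors are nonnegative. We give a short
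proof based on the Bruhat decomposition and on multiplying
$2\times 2$ matrices. Their criteria for totally positive and
oscillatory elements are obtained from the same formulas.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the
description of total nonnegativity in a semisimple group by means of
generalized minors. The model for this description is a theorem of
A.~Whitney~\cite{whitney} and C.~Loewner~\cite{loewner}.

\begin{theorem}
\label{th:classical}
Three properties of a matrix $x\in SL_n(\CC)$ are equivalent:
\begin{itemize}
\item[(a)] every minor of $x$ is real and nonnegative;
\item[(b)] $x$ is a limit of matrices with positive minors;
\item[(c)] $x$ is a product of positive diagonal matrices and matrices
$I+tE_{i,i\pm1}$ with $t>0$.
\end{itemize}
\end{theorem}

G.~Lusztig~\cite{lusztig} took (c) as the definition of total
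nonnegativity in a reductive group. S.~Fomin and
A.~Zelevinsky~\cite[Theorem~3.1]{FZosc} then showed that
Theorem~\ref{th:classical} holds in every simply connected semisimple
group, once minors are replaced by the generalized minors
of~\cite{FZ}. In the same paper they extended the Gantmacher--Krein
criteria~\cite{GK} for oscillatory matrices.

The proof in \cite{FZosc} rests on three results of~\cite{FZ}: the
parametrization of the positive part of a double Bruhat cell by an
arbitrary double reduced word (Theorem~1.3), the total positivity
criteria (Theorem~1.11), and a determinantal identity (Theorem~1.17).
Behind the first two stand the subtraction-free changes of reduced word
in types $A_2$, $B_2$ and $G_2$, the twist maps, and the explicit
solution of the factorization problem. Recent work still refers
to~\cite{FZosc} for the description by minors (see, e.g.,
\cite[Theorem~2.13]{BK}), and we know of no other proof of
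${\rm(a)}\Rightarrow{\rm(c)}$ in general type. One consequence, the
closedness of the monoid, is due to Lusztig~\cite[Theorem~4.3]{lusztig},
who used canonical bases. Approaches to closedness that avoid them appear
in \cite[Theorem~3.13]{bao} and \cite[Theorem~1.1]{GW}.

The proof given here uses none of these results. It occupies
Section~\ref{sec:main-proof}, and its idea is as follows. Let
$x\in BuB$ have nonnegative minors. We follow the Gaussian decomposition
of $\ol w^{\,-1}x$ as $w$ descends from $u$ to the identity. At each
step, the signs of two entries of a $2\times2$ matrix force the upper
unipotent factor to lose a factor $x_i(t)$ with $t>0$. Pushed to the
left, this factor turns one reflection $\ol{s_i}$ into a lower triangular
generator with a positive parameter. When no reflection is left, the lower
triangular part of $x$ has been written as a product of generators. We
never compare two reduced words, and we never have to show that an
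auxiliary element has nonnegative minors. The converse implication is a
passage to the limit in the same $2\times2$ identity.

Several ingredients are borrowed. The commutation relations of
Section~\ref{sec:notation} are standard; see \cite{lusztig} and
\cite[Section~2.2]{FZ}. The upper unipotent factor of $\ol w^{\,-1}x$ is
the object from which the twist maps of \cite{BFZ,BZ,FZ} are built, and
our induction amounts to undoing a twist one letter at a time. Moving
along a reduced word by means of $SL_2$ identities is also the method of
Marsh and Rietsch~\cite[Section~5]{MR}. The descent from $u$ to the
identity occurs in \cite[Section~5.3]{FZosc}, where it is driven by the
determinantal identity and serves to verify the criteria of~\cite{FZ}.
The limit we take reflects the familiar fact that torus-fixed flags are
limits of positive flags. Our contribution is the invariant
\eqref{eq:invariant}, which makes the descent produce the factorization
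itself.

\section{Terminology and notation}
\label{sec:notation}

We keep the notation of \cite{FZ,FZosc}. Thus $G$ is a simply connected
complex semisimple group of rank~$r$, with opposite Borel subgroups $B=HN$
and $B_-=HN_-$, simple roots $\alpha_i$, and corresponding homomorphisms
$\varphi_i:SL_2\to G$, where $i\in[1,r]$. Put
\begin{gather*}
x_i(t)=\varphi_i\mat1t01,\qquad x_{\ol i}(t)=\varphi_i\mat10t1,\\
t^{h_i}=\varphi_i\mat t00{t^{-1}},\qquad \ol{s_i}=\varphi_i\mat0{-1}10,
\end{gather*}
and write $t^{-h_i}$ for the inverse of $t^{h_i}$. A weight $\gamma$ is a
character $a\mapsto a^\gamma$ of~$H$. The integers $\gamma(h_i)$ are
defined by $(t^{h_i})^\gamma=t^{\gamma(h_i)}$, and the fundamental
weights by $\omega_j(h_i)=\delta_{ij}$. The elements $t^{h_i}$ with
$t>0$ generate the group
\[
H_{>0}=\{a\in H: a^{\omega_j}>0\text{ for all }j\}
=\{a\in H: a^{\gamma}>0\text{ for all }\gamma\},
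\]
which is stable under the Weyl group~$W$. The length function on $W$
is~$\ell$, and the longest element is~$\wnot$. The representative $\ol w$
of $w\in W$ is the product of the $\ol{s_i}$ along a reduced word for~$w$.

For a word $\ii=(i_1,\dots,i_m)$ in the letters
$1,\dots,r,\ol1,\dots,\ol r$ and $\bt\in\CC^m$, we write
$x_\ii(\bt)=x_{i_1}(t_1)\cdots x_{i_m}(t_m)$.

We need four textbook facts (see \cite[\S7.5 and \S\S27--30]{humphreys}).
\begin{itemize}
\item[(G1)] Every $x\in G$ has the form $z\,\ol u\,a\,n$ with $u\in W$,
$z\in N\cap \ol uN_-\ol u^{\,-1}$, $a\in H$ and $n\in N$.
\item[(G2)] If $\ell(ws_i)>\ell(w)$, then
$\ol w\,x_i(t)\,\ol w^{\,-1}\in N$. If $\ell(s_iw)>\ell(w)$, then
$\ol w^{\,-1}x_i(t)\,\ol w\in N$.
\item[(G3)] We have $N=x_i(\CC)N^i$ and $N_-=N^i_-\,x_{\ol i}(\CC)$, where
the subgroups $N^i\subset N$ and $N^i_-\subset N_-$ are normalized by $H$
and by~$\ol{s_i}$. (They correspond to the roots other than~$\pm\alpha_i$.)
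\item[(G4)] For some word $\jj$ the map $x_\jj$ is onto~$G$.
\end{itemize}
The generators satisfy
\begin{equation}
\label{eq:commute}
\begin{gathered}
a\,x_i(t)\,a^{-1}=x_i(a^{\alpha_i}t),\qquad
a\,x_{\ol i}(t)\,a^{-1}=x_{\ol i}(a^{-\alpha_i}t)\qquad(a\in H),\\
x_i(t)\,x_{\ol j}(t')=x_{\ol j}(t')\,x_i(t)\qquad(i\ne j).
\end{gathered}
\end{equation}
Multiplying $2\times2$ matrices, one finds for $d=1+tt'\neq0$ that
\begin{equation}
\label{eq:exchange}
\begin{aligned}
x_i(t)\,x_{\ol i}(t')&=x_{\ol i}(t'/d)\;d^{h_i}\,x_i(t/d),\\
x_{\ol i}(t')\,x_i(t)&=x_i(t/d)\;d^{-h_i}\,x_{\ol i}(t'/d),
\end{aligned}
\end{equation}
and for $t\ne0$ that
\begin{equation}
\label{eq:reflection}
x_i(t^{-1})\,\ol{s_i}\,x_i(t)
=\ol{s_i}\,x_{\ol i}(-t^{-1})\,x_i(t)
=x_{\ol i}(t)\,t^{-h_i}.
\end{equation}

An element $x$ of the dense open set $G_0=N_-HN$ has a unique Gaussian
decomposition $x=[x]_-[x]_0[x]_+$. The \emph{principal minor}
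$\Delta^{\omega_j}$ is the regular function on $G$ that equals
$[x]_0^{\omega_j}$ on~$G_0$. The \emph{generalized minors}, or simply
\emph{minors}, are the functions
\[
\Delta_{u\omega_j,v\omega_j}(x)=\Delta^{\omega_j}(\ol u^{\,-1}x\,\ol v)
\qquad(u,v\in W).
\]
As the notation suggests, $u$ and $v$ enter only through $u\omega_j$
and~$v\omega_j$. Let $x\mapsto x^T$ be the anti-automorphism that fixes
$H$ pointwise and exchanges $x_i(t)$ with $x_{\ol i}(t)$. It sends $\ol w$
to $\ol w^{\,-1}$. For $n_-\in N_-$, $n\in N$, $a,a'\in H$ and $A\in SL_2$,
the definitions give
\begin{equation}
\label{eq:minors}
\begin{aligned}
\Delta^{\omega_j}(n_-xn)&=\Delta^{\omega_j}(x),&
\Delta^{\omega_i}(\varphi_i(A))&=A_{11},\\
\Delta_{\gamma,\delta}(axa')&=a^\gamma (a')^\delta\Delta_{\gamma,\delta}(x),
\quad&
\Delta_{\gamma,\delta}(x^T)&=\Delta_{\delta,\gamma}(x).
\end{aligned}
\end{equation}

\section{Main results}

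Our principal aim is to prove the following result,
\cite[Theorem~3.1]{FZosc}.

\begin{theorem}
\label{th:main}
Three properties of $x\in G$ are equivalent:
\begin{itemize}
\item[(a)] $\Delta_{\gamma,\delta}(x)$ is real and nonnegative for every
generalized minor $\Delta_{\gamma,\delta}$;
\item[(b)] $x$ is a limit of elements at which all generalized minors are
positive;
\item[(c)] $x$ is a product of elements $t^{h_i}$, $x_i(t)$ and
$x_{\ol i}(t)$ with $t>0$.
\end{itemize}
\end{theorem}

Let $G_{\ge0}$ be the monoid defined by~(c). The next three statements
are Theorems~3.2--3.4 of \cite{FZosc}. They are not needed for
Theorem~\ref{th:main}, but they follow quickly from the formulas in its
proof.

\begin{theorem}
\label{th:positive}
Three properties of $x\in G_{\ge0}$ are equivalent:
\begin{itemize}
\item[(d)] every generalized minor is positive at $x$;
\item[(e)] the minors $\Delta_{\wnot\omega_i,\omega_i}$ and
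$\Delta_{\omega_i,\wnot\omega_i}$, $i\in[1,r]$, are positive at $x$;
\item[(f)] $x\in B\wnot B\cap B_-\wnot B_-$.
\end{itemize}
\end{theorem}

Such elements are called \emph{totally positive}, and an element of
$G_{\ge0}$ with a totally positive power is called \emph{oscillatory}.
If $\gamma$ is $W$-conjugate to a fundamental weight and $\gamma(h_i)>0$,
we call $\Delta_{\gamma,s_i\gamma}$ an \emph{$i$-indicator} and
$\Delta_{s_i\gamma,\gamma}$ an \emph{$\ol i$-indicator}.

This class contains the indicators of \cite{FZosc}. Those correspond to
$\gamma=s_{i(2)}\cdots s_{i(l)}\omega_{i(l)}$, where
$i=i(1),\dots,i(l)$ is a path with distinct vertices in the Dynkin graph.
For $l=1$ we have $\gamma(h_i)=1$. For $l>1$ write
$\gamma=s_{i(2)}\gamma'$. Then $\gamma'(h_{i(2)})>0$ by induction on~$l$,
and $\gamma'(h_i)=0$ because the graph has no cycles. Hence
$\gamma(h_i)=-\gamma'(h_{i(2)})\,\alpha_{i(2)}(h_i)>0$.

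\begin{theorem}
\label{th:oscillatory}
Let $C$ consist of one $i$-indicator and one $\ol i$-indicator for each
$i\in[1,r]$. Three properties of $x\in G_{\ge0}$ are equivalent:
\begin{itemize}
\item[(g)] $x$ is oscillatory;
\item[(h)] every minor in $C$ is positive at $x$;
\item[(i)] no proper parabolic subgroup containing $B$ or $B_-$
contains~$x$.
\end{itemize}
\end{theorem}

We write $\ii^m$ for the word $\ii$ repeated $m$ times. Subwords need not
be consecutive.

\begin{theorem}
\label{th:exponent}
Let $m\ge1$. The $m$th power of every oscillatory element is totally
positive if and only if, for every permutation $\jj$ of $1,\dots,r$, some
subword of $\jj^m$ is a reduced word for~$\wnot$. In particular,
$m=\ell(\wnot)$ has this property.
\end{theorem}

The least such $m$ is tabulated in \cite[Theorem~3.5]{FZosc}. That is a
separate computation in Weyl groups, which we do not revisit.

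\section{Proof of Theorem~\ref{th:main}}
\label{sec:main-proof}

Let $M\subset N_-H_{>0}$ be the monoid generated by $H_{>0}$ and the
$x_{\ol j}(t)$ with $t>0$, and let $X_i=\{x_i(t):t>0\}$. By
\eqref{eq:commute} and \eqref{eq:exchange}, an element of $X_i$ can be
moved past a generator of $M$ in either direction, so
\begin{equation}
\label{eq:MX}
X_i\,M=M\,X_i .
\end{equation}

\subsection{Proof of ${\rm(c)}\Rightarrow{\rm(a)}$}
\label{sec:c-a}

By \eqref{eq:MX} we have $G_{\ge0}\subset MN\subset N_-H_{>0}N$. Hence the
principal minors are positive on~$G_{\ge0}$.

Let $\gamma\in W\omega_j$ and $\delta=v\omega_j$, and suppose that
$\ell(s_iv)>\ell(v)$. By (G2) and \eqref{eq:reflection},
\[
x_i(t^{-1})\,\ol{s_i}\,\ol v\,N
=x_i(t^{-1})\,\ol{s_i}\,x_i(t)\,\ol v\,N
=x_{\ol i}(t)\,t^{-h_i}\,\ol v\,N .
\]
Therefore, for all $x\in G$ and $t\neq0$,
\begin{equation}
\label{eq:limit}
\Delta_{\gamma,s_i\delta}\bigl(x\,x_i(t^{-1})\bigr)
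=t^{-\delta(h_i)}\,\Delta_{\gamma,\delta}\bigl(x\,x_{\ol i}(t)\bigr).
\end{equation}
Letting $t\to+\infty$, we see that if $\Delta_{\gamma,\delta}$ is
nonnegative on $G_{\ge0}$, then so is $\Delta_{\gamma,s_i\delta}$. By
induction on $\ell(v)$, all $\Delta_{\omega_j,v\omega_j}$ are nonnegative
on $G_{\ge0}$. Since $G_{\ge0}$ is stable under transposition, so are all
$\Delta_{u\omega_j,\omega_j}$. A second induction on $\ell(v)$ gives the
same for all $\Delta_{u\omega_j,v\omega_j}$.

\subsection{Proof of ${\rm(c)}\Rightarrow{\rm(b)}\Rightarrow{\rm(a)}$}

Let $x\in G_{\ge0}$. The product $F$ of all the minors is a nonzero
regular function on~$G$. With $\jj$ as in (G4), $F(x\,x_\jj(\bt))$ is a
nonzero polynomial in~$\bt$, so it is nonzero at some points $\bt$ with
arbitrarily small positive coordinates. For these $\bt$ the element
$x\,x_\jj(\bt)$ lies in $G_{\ge0}$, and its minors are positive by
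Section~\ref{sec:c-a}. This proves~(b). The implication
${\rm(b)}\Rightarrow{\rm(a)}$ holds by continuity.

\subsection{Proof of ${\rm(a)}\Rightarrow{\rm(c)}$}

Each step of the descent is an application of the following lemma.

\begin{lemma}
\label{lem:step}
Let $g\in N_-H_{>0}N$ and $g'=\ol{s_i}\,g$. Suppose that
$\Delta^{\omega_i}(g')\ge0$ and $\Delta^{\omega_i}(g'\,\ol{s_i})\ge0$.
Then $g'\in N_-H_{>0}N$, and $[g]_+=x_i(t)\,[g']_+$ for some $t>0$.
\end{lemma}

\begin{proof}
Using (G3), write $g=b\,x_{\ol i}(p)\,x_i(q)\,n$ with
$b\in N^i_-H_{>0}$, $p,q\in\CC$ and $n\in N^i$. The element
$b'=\ol{s_i}\,b\,\ol{s_i}^{\,-1}$ again lies in $N_-^iH_{>0}$, and
\[
g'=b'\,\ol{s_i}\,x_{\ol i}(p)\,[g]_+
=b'\,\varphi_i\mat{-p}{-1-pq}{1}{q}\,n .
\]
Since $n\,\ol{s_i}\in\ol{s_i}\,N$, formulas \eqref{eq:minors} show that
the two minors in the hypothesis are positive multiples of $-p$ and
$-1-pq$. The first inequality says that $p$ is real and $p\le0$, and the
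second excludes $p=0$. So $p=-t^{-1}$ with $t>0$. Now
\eqref{eq:reflection} gives
\[
g'=b'\,x_{\ol i}(t)\,t^{-h_i}\cdot x_i(-t)\,[g]_+ ,
\]
where the first factor is in $N_-H_{>0}$ and the second is in~$N$.
\end{proof}

Let $x$ satisfy (a). Consider the following property of an element
$w\in W$:
\begin{equation}
\label{eq:invariant}
\ol w^{\,-1}x\in N_-H_{>0}N
\qquad\text{and}\qquad
x\in N\,\ol w\,M\,[\ol w^{\,-1}x]_+ .
\end{equation}

Write $x=z\,\ol u\,a\,n$ as in (G1). Then $\ol u^{\,-1}x\in N_-\,a\,n$. The
nonzero numbers $a^{\omega_j}=\Delta_{u\omega_j,\omega_j}(x)$ are
nonnegative by~(a), so $a\in H_{>0}\subset M$. Thus \eqref{eq:invariant}
holds for $w=u$.

Suppose that \eqref{eq:invariant} holds for some $w\ne e$, and write
$w=w's_i$ with $\ell(w')<\ell(w)$. Put $g=\ol w^{\,-1}x$ and
$g'=\ol{w'}^{\,-1}x=\ol{s_i}\,g$. Lemma~\ref{lem:step} applies, because its
two minors are $\Delta_{w'\omega_i,\omega_i}(x)$ and
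$\Delta_{w'\omega_i,s_i\omega_i}(x)$. Hence $g'\in N_-H_{>0}N$, and
\begin{align*}
x&\in N\,\ol{w'}\,\ol{s_i}\,M\,X_i\,[g']_+
&&\text{by Lemma~\ref{lem:step}}\\
&=N\,\ol{w'}\,\ol{s_i}\,X_i\,M\,[g']_+
&&\text{by \eqref{eq:MX}}\\
&\subset N\,\ol{w'}\,x_i(\CC)\,M\,[g']_+
&&\text{by \eqref{eq:reflection}}\\
&=N\,\ol{w'}\,M\,[g']_+
&&\text{by (G2).}
\end{align*}
So \eqref{eq:invariant} holds for $w'$.

By induction it holds for $w=e$. That is, $x\in N_-H_{>0}N$ and
$[x]_-[x]_0\in NM$. But $[x]_-[x]_0$ and $M$ lie in $B_-$, and
$N\cap B_-=\{e\}$. Therefore $[x]_-[x]_0\in M$.

The transpose $x^T$ also satisfies (a), so
$([x]_0[x]_+)^T=[x^T]_-[x^T]_0\in M$. We conclude that
\[
x=\bigl([x]_-[x]_0\bigr)\cdot[x]_0^{-1}\cdot\bigl([x]_0[x]_+\bigr)
\in M\,H_{>0}\,M^T\subset G_{\ge0}.
\]
Theorem~\ref{th:main} is proved. \qed

\section{Proof of Theorem~\ref{th:positive}}

By \eqref{eq:commute}, every $x\in G_{\ge0}$ can be written as
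$a\,x_\ii(\bt)$ with $a\in H_{>0}$ and all $t_k>0$. We then call $\ii$ a
\emph{word for}~$x$. Concatenating words for $x$ and $y$ gives a word
for~$xy$.

The next lemma sharpens Section~\ref{sec:c-a}. For words without barred
letters it also follows from the positivity of coefficients proved
in~\cite[Theorem~5.8]{BZtensor}.

\begin{lemma}
\label{lem:dichotomy}
Let $\ii$ be a word for $x\in G_{\ge0}$, and let $\Delta$ be a minor. Then
$\Delta(x)>0$ if and only if the polynomial $\Delta(x_\ii(\bt))$ is not
identically zero.
\end{lemma}

\begin{proof}
Call a rational function \emph{subtraction-free} if it is a quotient of
two nonzero polynomials with nonnegative coefficients. It suffices to
show that, for every word~$\ii$, the polynomial $\Delta(x_\ii(\bt))$ is
zero or subtraction-free.

The relations \eqref{eq:commute} and \eqref{eq:exchange} bring
$x_\ii(\bt)$ to its Gaussian form without any subtraction. This proves the
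claim for principal minors. Suppose that it holds for
$\Delta_{\gamma,\delta}$ and all words, and take $x=x_\ii(\bt)$
in~\eqref{eq:limit}. The right-hand side is then a zero or
subtraction-free function of $(\bt,t)$. As $t\to+\infty$, it tends to the
finite limit $\Delta_{\gamma,s_i\delta}(x_\ii(\bt))$. This limit is
either zero or the quotient of the leading coefficients, with respect
to~$t$, of the numerator and the denominator. So the claim holds for
$\Delta_{\gamma,s_i\delta}$. It is also preserved by transposition, and we
finish as in Section~\ref{sec:c-a}.
\end{proof}

Call a word \emph{full} if it has two subwords that are reduced words for
$\wnot$, one in barred and one in unbarred letters. Fix a word $\ii$
for~$x$. We prove that
\begin{equation}
\label{eq:cycle}
{\rm(d)}\ \Rightarrow\ {\rm(e)}\ \Rightarrow\ {\rm(f)}\ \Rightarrow\
\text{$\ii$ is full}\ \Rightarrow\ {\rm(d)}.
\end{equation}

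The first implication is trivial. For the second, recall that $G_0$ is the
set where no principal minor vanishes \cite[Corollary~2.5]{FZ}. So (e)
gives $x\in\wnot G_0\cap G_0\wnot=B\wnot B\cap B_-\wnot B_-$.

Assume (f). We have $x_i(t)\in B$, $x_{\ol i}(t)\in Bs_iB$ for $t\neq0$,
and $BwB\cdot Bs_iB\subset BwB\cup Bws_iB$. Hence $\wnot$ is the product
of the reflections along some subword of barred letters of~$\ii$, and this
subword contains a reduced word for~$\wnot$. The same argument with $B_-$
deals with the unbarred letters.

Finally, let $\ii$ be full. By \eqref{eq:commute} and \eqref{eq:exchange}
we may move the barred letters to the left, keeping the order among the
letters of each kind. The result is still a full word for~$x$. The set
$x_{\ol j}(\CC)B$ is dense in the group $B\cup Bs_jB$. So if
$(j_1,\dots,j_k)$ is a reduced word for $\wnot$, induction on the number
of factors shows that the closure of
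$x_{\ol{j_1}}(\CC)\cdots x_{\ol{j_k}}(\CC)B$ contains $B\wnot B$, and
therefore equals~$G$. Consequently the products along the barred part of
$\ii$ are dense in~$N_-$. By transposition, those along the unbarred part
are dense in~$N$. Thus the elements $a\,x_\ii(\bt)$, with $a\in H$ and
$\bt$ complex, are dense in~$G$, and no polynomial $\Delta(x_\ii(\bt))$
vanishes identically. Lemma~\ref{lem:dichotomy} gives~(d). \qed

\section{Proof of Theorems~\ref{th:oscillatory} and~\ref{th:exponent}}

\subsection{Proof of Theorem~\ref{th:oscillatory}}

Fix a word $\ii$ for $x$. We show that each of (g), (h) and (i) is
equivalent to the condition
\begin{itemize}
\item[(j)] all $2r$ letters occur in $\ii$.
\end{itemize}

A proper parabolic subgroup containing $B$ or $B_-$ misses $B\wnot B$ or
$B_-\wnot B_-$, respectively. By Theorem~\ref{th:positive} it contains no
totally positive element, so (g) implies~(i). If the letter $i$ is absent
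from $\ii$, then $x$ lies in the proper parabolic subgroup generated by
$B_-$ and the $x_k(\CC)$ with $k\ne i$. A missing barred letter is treated
in the same way, so (i) implies~(j). If (j) holds, then
$\ii^{\ell(\wnot)}$ is full, and \eqref{eq:cycle} gives~(g).

To compare (h) and (j), it is enough, by Lemma~\ref{lem:dichotomy} and
transposition, to prove the following. For an $i$-indicator
$\Delta=\Delta_{\gamma,s_i\gamma}$, the polynomial $\Delta(x_\ii(\bt))$ is
nonzero exactly when $i$ occurs in~$\ii$.

Put $\alpha_{\ol k}=-\alpha_k$. Conjugating by $H$ and using
\eqref{eq:commute} and \eqref{eq:minors}, we see that every monomial
$\prod t_k^{d_k}$ of this polynomial satisfies
\[
\textstyle\sum_k d_k\alpha_{i_k}=\gamma-s_i\gamma=\gamma(h_i)\,\alpha_i .
\]
Since $\gamma(h_i)>0$, there is no such monomial unless $i$ occurs
in~$\ii$.

Conversely, suppose that $i$ occurs, and set all the other parameters
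equal to zero. Write $\gamma=v\omega_j$. The inequality $\gamma(h_i)>0$
forces $\ell(s_iv)>\ell(v)$, so \eqref{eq:limit} gives
\[
\Delta\bigl(x_i(t^{-1})\bigr)
=t^{-\gamma(h_i)}\,\Delta_{\gamma,\gamma}\bigl(x_{\ol i}(t)\bigr).
\]
This is not identically zero, because $\Delta_{\gamma,\gamma}(e)=1$. \qed

\subsection{Proof of Theorem~\ref{th:exponent}}

If $\ii$ is a word for $x$, then by \eqref{eq:cycle} the power $x^m$ is
totally positive exactly when $\ii^m$ is full. By (j), a word for an
oscillatory element has a permutation of $1,\dots,r$ and a permutation of
$\ol1,\dots,\ol r$ among its subwords. So the stated condition on $m$ is
sufficient. To see that it is necessary, let $\ii$ consist of a
permutation $\jj$ followed by its barred copy. Then $x_\ii(1,\dots,1)$ is
oscillatory, and $\ii^m$ is full only if $\jj^m$ contains a reduced word
for~$\wnot$. Finally, $\jj^{\ell(\wnot)}$ contains every word of length
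$\ell(\wnot)$ in the letters $1,\dots,r$. \qed

\end{document}
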